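\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\ $\blacksquare$\par}
\newcommand{\ew}{\operatorname{ew}}
\newcommand{\rim}{\operatorname{rim}}

\title{Locally Planar Embeddings of Unbounded Genus:\\ 5-Flows and Eulerian Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five-color theorems for graphs on a surface of genus $g$ require a width that grows with $g$. DeVos conjectured that a constant width suffices once colorings are replaced by local tensions. We prove a genus-free theorem of this kind: for every $\Delta$ there is a $c$ such that every Eulerian triangulation of an orientable surface with maximum degree at most $\Delta$ and edge-width at least $c$ has a 5-local-tension. On every surface, orientable or not, the dual of such a triangulation satisfies Tutte's 5-flow conjecture. For large $\Delta$, these triangulations need not be 5-colorable, however large $c$ is. The general conjecture of DeVos is not settled here.
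\end{abstract}

\section{Background and Motivation}

The \emph{edge-width} $\ew(G)$ of a graph $G$ embedded on a surface is the least length of a noncontractible cycle of $G$, or $\infty$ if there is none. Thomassen \cite{Th93} showed that, on each fixed surface, large edge-width forces 5-colorability. DeVos, Kawarabayashi, and Mohar \cite{DKM} extended this to lists, and Postle and Thomas found the right order of growth.

\begin{theorem}[\cite{PT}]\label{PTthm}
There is a constant $\gamma$ such that every graph embedded on a surface of Euler genus $g$ with edge-width at least $\gamma\log(g+1)$ is 5-choosable.
\end{theorem}

Nevin \cite{Nevin} allows, in addition, any number of far-apart precolored components with two colors each, under face-width and distance bounds that are exponential in $g$. For \emph{Eulerian} triangulations, those with all degrees even, Hutchinson, Richter, and Seymour \cite{HRS} showed that four colors suffice on a fixed orientable surface when the edge-width is large. In each of these results, the meaning of ``locally planar'' depends on the surface. We ask what remains true when it does not.

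\begin{defn}
A \emph{$k$-local-tension} of an embedded graph $G$ assigns an integer $\omega(uv)=-\omega(vu)$ to each oriented edge $uv$, so that $1\leq|\omega(uv)|\leq k-1$ and $\omega$ sums to zero along every contractible closed walk.
\end{defn}

Taking differences of colors turns a proper $k$-coloring into a $k$-local-tension, and on the sphere the two exist together. On an orientable surface, a cellularly embedded graph has a $k$-local-tension if and only if its dual has a nowhere-zero $k$-flow; see \cite{DGMVZ}. Seymour's 6-flow theorem \cite{Sey} therefore gives every loopless graph on such a surface a 6-local-tension, and Tutte's 5-flow conjecture \cite{Tutte} would replace six by five. The genus-free form of Thomassen's theorem is the following.

\begin{conj}[DeVos \cite{DeVos}]\label{DVconj}
There is a constant $c$ such that every loopless embedded graph of edge-width at least $c$ has a 5-local-tension.
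\end{conj}

Our main result removes the dependence on the genus for Eulerian triangulations of bounded degree.

\begin{theorem}\label{main}
For every $\Delta$ there is a $c$ with the following property. Let $G$ be an Eulerian triangulation of a surface $\Sigma$, with maximum degree at most $\Delta$ and $\ew(G)\geq c$. Then
\begin{enumerate}[label=\arabic*)]
\item the dual of $G$ has a nowhere-zero 5-flow; and
\item if $\Sigma$ is orientable, then $G$ has a 5-local-tension.
\end{enumerate}
\end{theorem}

This falls short of Conjecture \ref{DVconj} in three ways. It concerns only Eulerian triangulations, its constant depends on $\Delta$, and its second conclusion needs orientability.

The closest earlier result on flows is due to Steffen \cite{St}: a cubic graph has a nowhere-zero 5-flow if it has a 2-factor with $m$ odd cycles and its cyclic edge-connectivity is at least $\frac52m-3$. In Theorem \ref{main}, the dual has girth at most $\Delta$, so its cyclic edge-connectivity is bounded, while no bound on the number of odd cycles is assumed. Table 1 compares Theorem \ref{main} with the coloring results above.

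\begin{center}
\begin{tabular}{|l|l|l|}\hline
Graphs & Conclusion & Sufficient width\\ \hline
all & 5-choosable & logarithmic in $g$\\
all & 5-choosable with distant 2-colored components & exponential in $g$\\
as in Theorem \ref{main}, 2) & 5-local-tension & independent of $g$\\ \hline
\end{tabular}\\[1ex]
Table 1
\end{center}

We now show that the last row becomes false if we ask for a coloring, with five or any other fixed number of colors.

\begin{prop}\label{example}
For every $q\geq3$ there is a $\Delta$ such that, for every $t\geq 3$, some Eulerian triangulation of an orientable surface has maximum degree at most $\Delta$, edge-width at least $t$, and chromatic number at least $q$.
\end{prop}

\begin{proof}
By \cite{Bol}, there is a connected graph $Y$ of girth at least $t$ and chromatic number at least $q$ whose maximum degree is bounded in terms of $q$. If $Y$ has vertices of odd degree, replace it by two copies of itself, with corresponding odd vertices joined by new paths of length $t$. We may thus assume that all degrees of $Y$ are even.

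Thicken $Y$ to an orientable surface with boundary. Each boundary component follows a closed walk $w_0\cdots w_{\ell-1}$ that never backtracks, so $\ell\geq t$. For each such walk, take a triangulated cylinder on $\mathbb Z_\ell\times\{0,\ldots,t\}$, in which $(i,j)$ is joined to $(i+1,j)$ and, for $j<t$, to $(i,j+1)$ and $(i+1,j+1)$. Glue level $0$ to the walk in $Y$, and glue level $t$ to the same walk in a copy $Y'$ of $Y$. The result triangulates the double of the thickening. A vertex of degree $d$ in $Y$ or $Y'$ now has degree $3d$, and every other vertex has degree six.

A cycle of length less than $t$ misses one of $Y,Y'$, say $Y'$. Sliding each $(i,j)$ down to $w_i$ deforms it into a closed walk of $Y$ of length less than $t$. Such a walk is contractible, since $Y$ has girth at least $t$.
\end{proof}

\section{Conventions of this Paper}

Surfaces are closed and connected. A \emph{triangulation} is a finite simple graph embedded so that each face is a disc bounded by a 3-cycle. We write $G$ for a triangulation and $H$ for its dual, a connected cubic graph, and we identify each edge of $G$ with its dual edge. \emph{From now on, all distances are measured in $H$.} Fewer than $3\cdot2^j$ vertices lie within distance $j$ of any vertex of $H$.

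For $S\subseteq V(H)$, let $\delta(S)$ be the set of edges of $H$ with exactly one end in $S$. In $G$, these edges form a subgraph with all degrees even. Hence a nonempty cut has at least three edges. The cut $\delta(S)$ is a \emph{bond} if $H[S]$ and $H-S$ are nonempty and connected. No bond properly contains a nonempty cut. For $\sigma:V(H)\to\mathbb R$, we write $\sigma(S):=\sum_{v\in S}\sigma(v)$.

We use four known results. The first is a case of Jaeger's theorem on balanced valuations.

\begin{theorem}[Jaeger \cite{Jae}]\label{jaeger}
A cubic graph $H$ has a nowhere-zero 5-flow if and only if there is a $\sigma:V(H)\to\{-1,1\}$ with $|\sigma(S)|\leq\frac35|\delta(S)|$ for all $S\subseteq V(H)$.
\end{theorem}

\begin{theorem}[Haxell \cite{Hax}]\label{haxell}
Suppose that the vertices of a graph of maximum degree at most $D\geq1$ are partitioned into classes of size at least $2D$. Then some independent set contains one vertex of each class.
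\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lov}]\label{split}
Let $v$ be a vertex of a loopless multigraph with all degrees even. The edges at $v$ can be paired so that, after replacing each pair $xv,vy$ by an edge $xy$ and deleting $v$, the maximum number of edge-disjoint paths between any two remaining vertices is unchanged.
\end{theorem}

The last is the recent solution of the strong thin tree conjecture.

\begin{theorem}[\cite{Thin}]\label{thin}
There is a positive integer $\kappa$ such that every loopless $j$-edge-connected multigraph with at least two vertices, where $j\geq1$, has a spanning tree containing at most a $\kappa/j$ fraction of the edges of each cut.
\end{theorem}

\section{The Main Results and Structure of this Paper}

Fix $\Delta\geq3$ and set
\[
k:=110\kappa\Delta,\qquad r:=k\Delta,\qquad N:=6\cdot2^{14r}.
\]
Until the end of the proof of Theorem \ref{tech}, $G$ is a triangulation of a surface other than the sphere, with maximum degree at most $\Delta$ and $\ew(G)\geq k$. It need not be Eulerian. Every cycle of $G$ with fewer than $k$ edges bounds a unique disc.

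\begin{defn}
A \emph{pocket} is the set $X\subseteq V(H)$ of faces in the disc bounded by a cycle of $G$ with fewer than $k$ edges. Thus $\delta(X)$ is the edge-set of that cycle. The \emph{rim} of $X$, denoted by $\rim(X)$, consists of the vertices of $X$ with a neighbor in $H-X$. A vertex $v$ of $H$ is \emph{buried} if it lies in a pocket $X$ with $d(v,\rim(X))>r$. Otherwise $v$ is \emph{exposed}.
\end{defn}

We deduce Theorem \ref{main} from the following result, which makes no assumption on the parity of degrees.

\begin{theorem}\label{tech}
If $H$ has a 2-factor in which each odd cycle has at least $N$ exposed vertices, then $H$ has a nowhere-zero 5-flow.
\end{theorem}

The proof starts as Steffen's does \cite{St}. We select one vertex on each odd cycle and pair up the selected vertices. This produces a signing $\sigma$ with $2|\sigma(S)|\leq|\delta(S)|+p(S)$, where $p(S)$ counts the pairs separated by $S$. We then need $p(S)$ to be small compared with $|\delta(S)|$ for all bonds at once, however many odd cycles there are.

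Using thin trees to obtain flows is an idea of Goddyn \cite{God}. Oveis Gharan and Saberi \cite{OS} used long cycles in the dual to establish thinness on a fixed surface. A cubic graph has too little edge-connectivity for Theorem \ref{thin} to help directly. We therefore apply it to an auxiliary multigraph whose vertices are far-apart paths of $H$, and we use the embedding to show that a bond cuts few of these paths.

Section \ref{pockets} treats pockets, Section \ref{pairing} constructs the pairing, and Section \ref{final} completes both proofs.

\section{Pockets}\label{pockets}

\begin{obs}\label{close}
Let $X$ be a pocket.
\begin{enumerate}[label=\arabic*)]
\item Any two vertices of $\rim(X)$ are joined by a path of length at most $r$ in $H[X]$.
\item Any two exposed vertices in $X$ are joined by a path of length at most $3r$ in $H[X]$.
\end{enumerate}
\end{obs}

\begin{proof}
The rim consists of the inner faces at the edges of the bounding cycle. The inner faces at two consecutive edges are joined in $H[X]$, around the common end of these edges, in at most $\Delta$ steps. This gives 1). A shortest path from a vertex of $X$ to $\rim(X)$ stays in $X$, and it has length at most $r$ if that vertex is exposed. This gives 2).
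\end{proof}

\begin{lemma}\label{maximal}
Every vertex of $H$ lies in a pocket whose rim consists of exposed vertices.
\end{lemma}

\begin{proof}
A single face is a pocket, so the given vertex lies in an inclusion-maximal pocket $X$. Suppose that some $u\in\rim(X)$ is buried, and let $Y$ be a pocket with $u\in Y$ and $d(u,\rim(Y))>r$. All vertices within distance $r$ of $u$ lie in $Y$, so $\rim(X)\subseteq Y$ by Observation \ref{close}. The bounding cycle of $X$ therefore lies in the closed disc of $Y$, and it bounds a disc there. By uniqueness of that disc, $X\subseteq Y$. Since $u\in\rim(X)\setminus\rim(Y)$, the inclusion is proper, contradicting maximality.
\end{proof}

\begin{lemma}\label{cycles}
Let $Z$ be a cycle of $H$ with $m$ exposed vertices.
\begin{enumerate}[label=\arabic*)]
\item If $Z$ is noncontractible, then $3rm\geq\ew(G)$.
\item If $m\geq N$, then each exposed vertex $z$ of $Z$ is an end of a path of $H$ that has length at most $6r$ and is contained in no pocket.
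\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a nonempty connected set of buried vertices, and apply Lemma \ref{maximal} to one vertex of $B$. The resulting pocket has its rim disjoint from $B$, so it contains $B$ and all neighbors of $B$. In particular, $Z$ is contractible if $m=0$, and we may assume that $m\geq1$. The exposed vertices divide $Z$ into $m$ arcs, the single arc being closed if $m=1$.

\begin{claim}\label{arcs}
Each arc is homotopic, with its ends fixed, to a path of $H$ of length at most $3r$.
\end{claim}

\begin{claimproof}
This is clear for an arc with one edge. Otherwise, let $B$ be the set of its internal vertices. As above, the whole arc lies in a pocket $X$. Its ends are exposed, so Observation \ref{close} joins them by a path of length at most $3r$ in $H[X]$. The arc and this path lie in a common disc.
\end{claimproof}

By Claim \ref{arcs}, $Z$ is homotopic to a closed walk of $H$ of length at most $3rm$. Choose one end of each edge of $G$ that this walk crosses. Consecutive choices lie on a common triangle, so they give a freely homotopic closed walk of $G$ that is no longer. A noncontractible closed walk contains a noncontractible cycle, which proves 1).

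For 2), since $m>3\cdot2^{3r}$, some exposed vertex of $Z$ has distance more than $3r$ from $z$. Let $u$ be the first such vertex along $Z$, starting from $z$. Claim \ref{arcs} gives $3r<d(z,u)\leq6r$. By Observation \ref{close}, no pocket contains both $z$ and $u$, so a shortest path from $z$ to $u$ is as required.
\end{proof}

\section{Pairing Cycles}\label{pairing}

This section consists of the following result.

\begin{lemma}\label{pair}
Let $Z_1,\ldots,Z_n$ be vertex-disjoint cycles of $H$, each with at least $N$ exposed vertices, where $n$ is even. Then there are vertices $z_i\in V(Z_i)$ and a partition $P$ of $\{z_1,\ldots,z_n\}$ into pairs such that, for every bond $\delta(S)$,
\[
p(S)\leq\max\left\{1,\tfrac15|\delta(S)|\right\},
\]
where $p(S)$ is the number of pairs of $P$ with exactly one member in $S$.
\end{lemma}

\begin{proof}
We may assume that $n\geq2$. Form a graph on the exposed vertices of $Z_1\cup\cdots\cup Z_n$ by joining two of them whenever their distance is at most $14r$. Its maximum degree is less than $N/2$. By Theorem \ref{haxell}, there are exposed vertices $z_i\in V(Z_i)$ with pairwise distances greater than $14r$.

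Let $Q_i$ be the path with end $z_i$ given by 2) of Lemma \ref{cycles}. The paths $Q_1,\ldots,Q_n$ are pairwise disjoint. We say that $S\subseteq V(H)$ \emph{cuts} $Q_i$ if $\delta(S)$ contains an edge of $Q_i$.

\begin{claim}\label{conn}
If $S$ contains $V(Q_i)$ and is disjoint from $V(Q_j)$, then $|\delta(S)|\geq k$.
\end{claim}

\begin{claimproof}
Suppose that $|\delta(S)|<k$. In $G$, the set $\delta(S)$ decomposes into edge-disjoint cycles with fewer than $k$ edges each. Let $X_1,\ldots,X_h$ be their pockets, and let $X$ be the symmetric difference of these pockets. Then $\delta(X)=\delta(S)$. As $H$ is connected, $X$ is either $S$ or its complement.

Neither $Q_i$ nor $Q_j$ has an edge in any $\delta(X_a)$, and neither is contained in a pocket. Both paths are therefore disjoint from every $X_a$, and hence from $X$. This is impossible, since they lie on opposite sides of $\delta(S)$.
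\end{claimproof}

\begin{claim}\label{whole}
The pairing $P$ can be chosen so that $p(S)\leq\frac{\kappa}{k}|\delta(S)|$ for every $S\subseteq V(H)$ that cuts none of $Q_1,\ldots,Q_n$.
\end{claim}

\begin{claimproof}
Contract each $Q_i$ to a vertex, still called $z_i$, discard loops, and double every edge. All degrees are now even. By Claim \ref{conn} and Menger's theorem, any two of $z_1,\ldots,z_n$ are joined by $2k$ edge-disjoint paths. Use Theorem \ref{split} to remove the other vertices one at a time, discarding loops as they arise. We obtain a $2k$-edge-connected multigraph $A$ on $\{z_1,\ldots,z_n\}$.

The edges of $A$ correspond to edge-disjoint walks in the doubled graph. Thus, if $S$ cuts no $Q_i$, at most $2|\delta(S)|$ edges of $A$ have exactly one end in $S$. Let $T$ be the spanning tree of $A$ given by Theorem \ref{thin}. For each such $S$, at most $\frac{\kappa}{k}|\delta(S)|$ edges of $T$ have exactly one end in $S$.

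Choose $P$ to minimize the total length of the paths of $T$ joining its pairs. These paths are edge-disjoint: if two shared an edge, pairing their ends on each side of that edge would lower the total. Each pair separated by $S$ therefore accounts for a different edge of $T$ with exactly one end in $S$.
\end{claimproof}

Fix such a $P$, and let $\delta(S)$ be a bond. Let $K$ be the subgraph of $G$ consisting of the edges of $\delta(S)$ and their ends.

Suppose first that some component of $K$ has fewer than $k$ edges. Its degrees are even, so it contains the bounding cycle of a pocket $X$. Then $\delta(X)\subseteq\delta(S)$, and equality holds because $\delta(S)$ is a bond. Hence $X$ is $S$ or its complement. By Observation \ref{close}, $X$ contains at most one of $z_1,\ldots,z_n$, so $p(S)\leq1$.

We may now assume that every component of $K$ has at least $k$ edges.

\begin{claim}\label{few}
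The set $S$ cuts at most $|\delta(S)|/k$ of the paths $Q_1,\ldots,Q_n$.
\end{claim}

\begin{claimproof}
Suppose that $e\in\delta(S)$ is an edge of $Q_i$. Choose a connected subgraph $K_i$ of $K$ with exactly $k$ edges, one of which is $e$. Two edges with a common end in $G$ lie on a common facial cycle of $H$, whose length is at most $\Delta$. It follows that, in $H$, both ends of every edge of $K_i$ are within distance $k\Delta=r$ of $Q_i$, and so within distance $7r$ of $z_i$. Since $d(z_i,z_j)>14r$ for $i\neq j$, the subgraphs $K_i$ are pairwise edge-disjoint.
\end{claimproof}

Obtain $S'$ from $S$ by moving each path $Q_i$ cut by $S$ entirely to the side containing $z_i$. Then $p(S')=p(S)$, and $S'$ cuts none of the paths. Each path is incident with at most $3(6r+1)\leq21r$ edges. By Claim \ref{few},
\[
|\delta(S')|\leq|\delta(S)|+21r\cdot\frac{|\delta(S)|}{k}\leq22\Delta\,|\delta(S)|.
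\]
Claim \ref{whole}, applied to $S'$, gives $p(S)\leq\frac{22\kappa\Delta}{k}|\delta(S)|=\frac15|\delta(S)|$.
\end{proof}

\section{The Proof of Theorems \ref{tech} and \ref{main}}\label{final}

\begin{proof}[Proof of Theorem \ref{tech}]
Let $F$ be the given 2-factor, and let $Z_1,\ldots,Z_n$ be its odd cycles. Since $|V(H)|$ is even, so is $n$. Let $z_1,\ldots,z_n$ and $P$ be as in Lemma \ref{pair}.

Let $M_1:=E(H)\setminus E(F)$, a perfect matching. Let $M_2\subseteq E(F)$ be a matching covering exactly the vertices other than $z_1,\ldots,z_n$. Regard the pairs of $P$ as new edges. Then $M_1$ and $M_2\cup P$ are two perfect matchings on $V(H)$, so their union is bipartite. Choose $\sigma:V(H)\to\{-1,1\}$ with opposite values at the ends of each edge of this union. Then $\sigma(V(H))=0$.

For any $S\subseteq V(H)$, summing $\sigma$ over the edges of either matching gives
\[
|\sigma(S)|\leq|M_1\cap\delta(S)|\qquad\text{and}\qquad|\sigma(S)|\leq|M_2\cap\delta(S)|+p(S).
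\]
As $M_1$ and $M_2$ are disjoint, we obtain
\begin{equation}\label{half}
2|\sigma(S)|\leq|\delta(S)|+p(S).
\end{equation}

We first check that $|\sigma(S)|\leq\frac35|\delta(S)|$ when $\delta(S)$ is a bond. If $|\delta(S)|\geq5$, then Lemma \ref{pair} gives $p(S)\leq\frac15|\delta(S)|$, and the bound follows from \eqref{half}. Otherwise $|\delta(S)|\in\{3,4\}$ and $p(S)\leq1$. Since $H$ is cubic, $\sigma(S)\equiv|S|\equiv|\delta(S)|\pmod2$. Thus \eqref{half} gives $|\sigma(S)|\leq1$ if $|\delta(S)|=3$, and $|\sigma(S)|\leq2$ if $|\delta(S)|=4$. Both values satisfy the bound.

Next, suppose only that $H[S]$ is nonempty and connected, and let $C_1,\ldots,C_h$ be the vertex sets of the components of $H-S$. Each $\delta(C_j)$ is a bond, these bonds partition $\delta(S)$, and $\sigma(S)=-\sum_j\sigma(C_j)$. The bound therefore holds for $S$. For an arbitrary $S$, we sum over the components of $H[S]$. Theorem \ref{jaeger} now gives a nowhere-zero 5-flow.
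\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Delta\geq3$. Set $c:=3rN$, so that $c\geq k$ and $c=2^{O(\Delta^2)}$.

Since $G$ is Eulerian, every face of $H$ has even length. A contractible cycle of $H$ is the sum modulo two of the face boundaries in a disc that it bounds, so it also has even length. If $\Sigma$ is the sphere, then $H$ is bipartite. Signing its two sides oppositely gives $3|\sigma(S)|\leq|\delta(S)|$ for all $S$, and Theorem \ref{jaeger} applies.

Otherwise, since $H$ is bridgeless, Petersen's theorem provides a 2-factor of $H$. Each of its odd cycles is noncontractible, and so has at least $c/(3r)=N$ exposed vertices by 1) of Lemma \ref{cycles}. Theorem \ref{tech} gives a nowhere-zero 5-flow of $H$. This proves 1).

If $\Sigma$ is orientable, rotate each oriented edge of $H$ clockwise onto its dual edge of $G$, keeping its flow value. Conservation at a vertex of $H$ says that the new values sum to zero around the corresponding face of $G$. They therefore sum to zero along every contractible closed walk. This proves 2).
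\end{proof}

The parity of the degrees was used only to find the 2-factor. Thus Theorem \ref{main} holds, with the same constant, for every triangulation of a surface other than the sphere that satisfies the degree and width bounds and whose dual has a 2-factor without contractible odd cycles. We do not know whether large constant edge-width alone forces such a 2-factor. On the sphere, its existence is equivalent to the Four Color Theorem.

\end{document}
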